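\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{counterprop}{Proposition~\ref{prop:counter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rank}{rank}

\title{Floer homology, loop-braids and zigzag-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

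\begin{abstract}
Binns-Dey listed five families of links whose link Floer homology has at most twice the least possible rank in the top Alexander grading of one component, and asserted that the list is complete. We show that two of the families must be enlarged, and we give a short proof of the corrected classification. The proof is an induction on the rank of sutured Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath-Szab\'o's link Floer homology assigns to a link $L$ in $S^3$ a vector space $\widehat{\HFL}(L)$ with one Alexander grading $A_K$ for each component $K$~\cite{OSlink}. The extreme gradings carry geometric information. They determine the Thurston norm~\cite{OSnorm} and they recognize fibered knots~\cite{Gh,Ni07,Ju08}. Write $r(L,K)$ for the rank of $\widehat{\HFL}(L)$ in the maximal non-trivial $A_K$ grading. Martin determined when this number is as small as possible.

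\begin{proposition}[Martin~{\cite[Proposition 1]{Ma}}]\label{prop:martin}
If $L$ is non-split and has $n$ components then $r(L,K)\geq 2^{n-1}$. The bound is attained exactly when $K$ is fibered and $L-K$ is braided with respect to $K$.
\end{proposition}

Binns-Dey took up the next case. Their main theorem~\cite[Theorem 5.1]{BD} asserts that $r(L,K)\leq 2^n$ if and only if $L$ belongs to one of five families. In each family $K$ is either fibered or \emph{nearly fibered}, meaning that $r(K,K)=2$~\cite{BS}. Our aim is a simpler proof of this classification. The statement has to be corrected first, because its ``only if'' direction is false as printed.

\begin{counterprop}
The knot $K=7_2$, which is neither fibered nor nearly fibered, is a component of a non-split two component link $L$ with $r(L,K)=4$.
\end{counterprop}

We prove the following version, which has the same hypotheses and the same rank bound.

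\begin{mainthm}
Let $K$ be a component of a non-split $n$-component link $L$ in $S^3$. Then $r(L,K)\leq 2^n$ if and only if $L$ is of one of the following types:
\begin{enumerate}
\item $L-K$ is braided with respect to $K$, and $K$ is fibered.
\item $L-K$ is braided with respect to $K$, and $K$ is nearly fibered.
\item $L-K$ is a loop-braid closure with respect to $K$.
\item $L-K$ is a zigzag-braid closure with respect to $K$.
\item $K$ is fibered and, after an isotopy of $L-K$, one of its components lies in a page and the others are transverse to all pages.
\end{enumerate}
The rank is $2^{n-1}$ for type $(1)$ and $2^n$ for the other types.
\end{mainthm}

Precise definitions are in Section~\ref{sec:tangles}. Informally, start with a braid in a thickened surface and attach one handle to the top of the surface and another to the bottom. A \emph{loop-braid} has an extra closed component which runs through both handles. A \emph{zigzag-braid} has a bunch of parallel strands which run up, over the top handle, down, under the bottom handle and up again.

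Types $(1)$, $(2)$ and $(5)$ are those of~\cite{BD}. Types $(3)$ and $(4)$ contain the clasp-braid closures and stabilized clasp-braid closures of~\cite{BD}, so the ``if'' direction of the original statement follows in full. The original ``only if'' direction remains true for the links to which it is applied in~\cite[Sections 6 and 7]{BD}; see Corollary~\ref{cor:whitehead}.

Like Baldwin-Sivek~\cite{BS}, Li-Ye~\cite{LY} and Binns-Dey, we cut along a Seifert surface and along product annuli, and then use Juh\'asz's theorem on the dimension of the sutured Floer polytope~\cite{Ju10}. The difficulty comes from the components of $L$ which miss the Seifert surface, since they create second homology and that theorem no longer applies. Two observations deal with all such components at once. First, their boundary tori can be capped with figure eight knot exteriors, after which Juh\'asz's theorem applies as it stands. Second, $m$ such components force an $m$-dimensional cube into the support of sutured Floer homology, and the rank hypothesis leaves room for only two cubes.

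These observations replace the classification of sutured link exteriors in~\cite[Section 4]{BD} and the induction on closed components in~\cite[Section 5]{BD}. We do not use the small rank classifications of Ni~\cite{Ni14}, Kim~\cite{Ki}, Baldwin-Sivek or Li-Ye on which those arguments rest, and Proposition~\ref{prop:martin} is recovered along the way. Using the rank as a complexity for induction is an idea of Juh\'asz~\cite{Ju10}, and the counting of parallel sutures goes back to~\cite{Ju10,Ma}. Our final regluing step is close to arguments in~\cite[Proposition 5.21]{BD} and in work of Baker and Manjarrez-Guti\'errez~\cite[Proposition 2.9]{BM}. For related rank bounds for knots in sutured manifolds, see~\cite{LXZ,Bi}.

The paper is organized as follows. Section~\ref{sec:background} collects the sutured Floer theory we need, and Section~\ref{sec:tangles} defines the tangles in Theorem~\ref{thm:main}. The induction is carried out in Section~\ref{sec:low}. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and give the counterexample.

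\section{Background}\label{sec:background}

In this section we fix a class of sutured manifolds and record how their Floer homology behaves under decomposition. Our terminology is that of~\cite{Ga83,Ju10}.

\subsection{Sutured Manifolds}

We omit sutures from the notation and set $I=[-1,1]$. A \emph{product} is a product sutured manifold $P\times I$, where $P$ may be disconnected. We write $V_4$ for the solid torus with four longitudinal sutures and $x$ for the Thurston norm. Recall that tautness is preserved by decomposing along horizontal surfaces, and by decomposing or gluing along incompressible product annuli~\cite[Section 3]{Ga83}.

\begin{definition}
A balanced sutured manifold $M$ is \emph{admissible} if it is taut and
\[M=\widehat M-\nu(J_1\cup\dots\cup J_m),\]
where $\widehat M\subset S^3$ is a compact submanifold with connected non-empty complement, the $J_i$ form a link in its interior, and each \emph{inner torus} $T_i=\partial\nu(J_i)$ carries two meridional sutures. We allow $m=0$. We call $\partial\widehat M$ the \emph{outer boundary} and let $\mu_i$ be the meridian of $J_i$.
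\end{definition}

Components of admissible manifolds are admissible. Suppose $M$ is connected. By Alexander duality the outer boundary is connected, of genus $g=b_1(\widehat M)$, and $H_2(\widehat M)=0$. In particular $M$ is strongly balanced. Also $H_1(M)$ is free abelian, and the $\mu_i$ are a basis for the kernel of $H_1(M)\to H_1(\widehat M)$. We identify $H^1(\widehat M)$ with the classes in $H^1(M)$ which vanish on every $\mu_i$. If $m\geq1$ then irreducibility implies that $g\geq 1$ and that all boundary tori are incompressible.

An admissible manifold remains taut if a boundary torus with two sutures is regarded as a toral suture. Indeed, oppositely oriented boundary curves of a surface on that torus can be joined by annuli without increasing the norm.

By a \emph{cut} we mean a decomposition along an incompressible product annulus or a horizontal surface. Here the inner tori are regarded as toral sutures and the surface must miss them. Cuts preserve admissibility.

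\subsection{Sutured Floer homology}

We work over $\F=\Z/2$. Identifying relative $\text{spin}^c$ structures with $H_1(M)$, set
\[p(M)=\sum_{\s}\rank\SFH(M,\s)\cdot\s\in\Z[H_1(M)].\]
Classes are written multiplicatively in the group ring, and equalities there hold up to multiplication by an element of $H_1(M)$. Polynomials of submanifolds are pushed forward by inclusion. Note that $p$ is multiplicative under disjoint union.

Let $|q|$ denote the sum of the coefficients of $q$; we call $|p(M)|$ the \emph{rank} of $M$. For $\alpha\in H^1(M)$, let $p(M)_\alpha$ be the sum of the terms of $p(M)$ on which $\alpha$ is least. The \emph{width} $w(\alpha)$ is the difference between the greatest and least values of $\alpha$ on the support of $p(M)$.

A decomposing surface is \emph{nice} if it has no closed components and its closed boundary curves in each component of $R_\pm$ are parallel, coherently oriented and boundary-coherent. A curve in $R_\pm$ is \emph{boundary-coherent} if it is non-zero in $H_1(R_\pm)$ or is oriented as the boundary of the subsurface it bounds. We use the following known results.

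\begin{theorem}[Juh\'asz, Friedl-Juh\'asz-Rasmussen]\label{thm:facts}
Let $M$ be taut and balanced.
\begin{enumerate}
\item[(F1)] The rank of $M$ is positive, and is one exactly when $M$ is a product~\cite[Theorems 1.4 and 9.7]{Ju08},~\cite{Ju10}. Also $p(V_4)=1+s$, where $s$ is a suture~\cite[Proposition 9.1]{Ju10}.
\item[(F2)] Suppose $M$ is strongly balanced, and that decomposing along a nice surface $S$ dual to $\alpha$ gives a taut manifold $M'$. Then $p(M)_\alpha=p(M')$. For a boundary trivialization $t$, the least value of $\langle c_1(\s,t),[S]\rangle$ on the support is a number $c(S,t)$ determined by $\chi(S)$ and by $S$, $t$ and the sutures near $\partial S$~\cite[Theorem 1.3, Lemma 3.10]{Ju08},~\cite[Section 4, Proposition 5.4]{Ju10}.
\item[(F3)] The rank is unchanged by decomposing along a product disk~\cite[Lemma 9.13]{Ju06}, or along a product annulus which can be oriented so that both boundary curves are boundary-coherent~\cite[Proposition 7.18]{FJR}.
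\item[(F4)] Some family of disjoint incompressible product annuli decomposes $M$ into a reduced sutured manifold. If $M$ is connected, reduced, horizontally prime and not a product, and $H_2(M)=0$, then $w(\alpha)>0$ for all $\alpha\neq0$~\cite[Proposition 2.16, Theorem 3]{Ju10}.
\item[(F5)] If $\partial M$ consists of incompressible tori $T$, each with two sutures of class $\pm s_T$, then $w(\alpha)$ is the sutured Thurston norm $x(\alpha)+\sum_T|\alpha(s_T)|$~\cite[Proposition 7.7]{FJR}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cut}
If $M'$ is obtained from an admissible manifold $M$ by a cut, then $p(M)=p(M')$.
\end{lemma}

\begin{proof}
A horizontal surface is nice and dual to $0$, so (F2) applies. For a product annulus $A$ the claim follows from (F2) and (F3), unless the curves of $\partial A$ bound subsurfaces $F_\pm\subset R_\pm$ on the same side of $A$.

In that case $F_+\cup A\cup F_-$ separates $S^3$, so $M'=M_1\sqcup M_2$ with $F_\pm\subset M_1$. A push-off of $F_+\cup A$ is nice and dual to $0$, and it decomposes $M$ into $M_1$ and $M_2\cup_A(F_+\times I)$. Since $A$ is incompressible, $F_+$ contains a non-separating curve $c$. Decomposing along $c\times I$ and then along product disks reduces $F_+\times I$ to a collar of $A$. Each step preserves $p$, by (F2) and (F3).
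\end{proof}

Now let $M$ be connected and admissible, and let $\mathcal T$ be the set of its boundary tori which carry exactly two sutures. Regard these as toral sutures, so that a decomposing surface $S$ meets each of them in coherently oriented essential curves. Let $M_S$ be the result of decomposing along $S$ and then restoring the two sutures on each torus that $S$ misses. Thus if $S$ meets $T\in\mathcal T$, each annulus of $T-\partial S$ is a single suture of $M_S$.

\begin{lemma}\label{lem:face}
\begin{enumerate}
\item[(a)] Suppose $S$ is nice and dual to $\alpha$, and that $M_S$ is admissible, or is taut with toroidal boundary. Then
\[p(M)_\alpha=p(M_S)\prod(1+s_T),\]
where the product is over those $T\in\mathcal T$ which meet $S$ and satisfy $\alpha(s_T)=0$.
\item[(b)] Every non-zero $\alpha\in H^1(\widehat M)$ is dual to a nice surface $S$, each component of which meets the outer boundary, such that $M_S$ is admissible. The inner tori of $M_S$ are the $T_i$ with $\alpha(J_i)=0$.
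\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose $M$, with its original sutures, along $S$. Suppose $S$ meets $T\in\mathcal T$. If $\alpha(s_T)\neq0$, let $\partial S$ cross the sutures of $T$ minimally. Each annulus of $T-\partial S$ then acquires one suture. If $\alpha(s_T)=0$, place $\partial S\cap T$ inside the annular suture with the same orientation. One annulus of $T-\partial S$ then acquires three sutures and the others acquire one.

The resulting manifold $M'$ is therefore $M_S$ with a copy of $V_4$ glued on for each torus of the second kind, so it is taut. By (F2), $p(M)_\alpha=p(M')$. Cutting off the copies of $V_4$ gives the formula, by Lemma~\ref{lem:cut} in the admissible case and by (F2) and (F3) in the toroidal case.

(b) Gabai~\cite[Lemma 0.7]{Ga87} shows that every non-zero class in a taut sutured manifold is dual to a groomed surface $S$ giving a taut decomposition. Closed components are trivial in $H_2(M,\partial M)$, and discarding them preserves tautness~\cite[Lemma 3.5]{Ga83}. A groomed surface without closed components is nice.

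The surface $S$ meets $T_i$ in $|\alpha(J_i)|$ coherent meridians. A component missing the outer boundary would cap off to a closed surface in $S^3$ with non-zero algebraic intersection with some $J_i$, which is impossible. So the union of $S^3-\widehat M$, $\nu(S)$ and the $\nu(J_i)$ which meet $S$ is connected, and $M_S$ is admissible.
\end{proof}

\begin{example}\label{ex:H}
Let $C_d$ be $T^2\times I$ with two essential sutures on each boundary torus, where the two slopes have geometric intersection number $d$. It is admissible with $m=1$, being a solid torus minus its core. The generator $\alpha$ of $H^1(\widehat C_d)$ is dual to an annulus $S$ for which $(C_d)_S$ is a product, and $w(\alpha)=d$ by (F5). If $d=0$ then Lemma~\ref{lem:face} gives $|p(C_0)|=|p(C_0)_\alpha|=4$. If $d=1$ it gives $|p(C_1)_{\pm\alpha}|=2$, and there are no other terms. Thus $C_0$ and $C_1$ both have rank four.
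\end{example}

\section{Tangles, Braids, Loop-braids and Zigzag-braids}\label{sec:tangles}

In this section we define the terms in Theorem~\ref{thm:main} and compare them with those of~\cite{BD}.

Let $\Sigma$ be a connected Seifert surface for $K$ transverse to $L-K$. Decomposing the exterior of $K$ along $\Sigma$ gives a sutured manifold $Y_\Sigma$ with one suture, in which $L-K$ becomes a tangle $\tau_\Sigma$. If every arc of $\tau_\Sigma$ joins $R_-$ to $R_+$, let $M_\Sigma$ be the exterior of $\tau_\Sigma$ in $Y_\Sigma$, with one meridional suture added for each arc and two for each closed component. When $M_\Sigma$ is taut it is admissible, and its inner tori come from the closed components.

\begin{definition}
A tangle is a \emph{braid} if it consists of vertical arcs in a product $P\times I$ which is cut off from the ambient sutured manifold by a possibly empty family of incompressible product annuli. We say $L-K$ is \emph{braided with respect to $K$} if $\tau_\Sigma$ is a braid for some $\Sigma$ of minimal genus.
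\end{definition}

For fibered $K$ this is the usual notion. If $\tau_\Sigma$ is a braid then $Y_\Sigma$ and $M_\Sigma$ can be cut into the same pieces, up to products, so one is taut exactly when the other is. It is therefore equivalent to ask, as in~\cite{BD}, that $\Sigma$ minimize the Thurston norm in the exterior of $L$.

\begin{definition}\label{def:handle}
Let $F$ be a connected oriented surface with one boundary component. Choose a finite set $Z\subset F$ and two-element subsets $Z_+,Z_-\subset Z$. Form a sutured manifold $W$ from $F\times I$ by attaching an oriented $1$-handle at $Z_+\times\{1\}$ and another at $Z_-\times\{-1\}$. Let $\tau$ be the union of $Z\times I$ and the cores of the two handles.
\begin{itemize}
\item If $Z_+=Z_-$ then $\tau$ has one closed component, and $(W,\tau)$ is a \emph{loop-braid}.
\item If $|Z_+\cap Z_-|=1$ then one arc of $\tau$ runs through both handles. Replacing it by $k\geq1$ parallel copies gives a \emph{zigzag-braid}.
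\end{itemize}
We say $L-K$ is a \emph{loop-braid closure} or \emph{zigzag-braid closure with respect to $K$} if some $(Y_\Sigma,\tau_\Sigma)$ has the corresponding form.
\end{definition}

\begin{remark}\label{rem:models}
Let $Q$ be $F$ minus disks around $Z_+\cup Z_-$, and write $W=B\cup(Q\times I)$. For a loop-braid, $B$ is a solid torus with two meridional sutures whose core is the closed component. For a zigzag-braid, $B$ is a ball with three parallel sutures. Equivalently, it is $V_4$ with $D^2\times I$ glued to one suture, and the $k$ parallel arcs are vertical in $D^2\times I$. Conversely, glue either $B$ along all its sutures to a connected product with one further suture, containing any number of vertical arcs. The result is a loop-braid or a zigzag-braid respectively.

Zigzag-braids are the stabilized clasp-braids of~\cite{BD}; compare the proof of~\cite[Proposition 5.21]{BD}. The difference lies in the closures, since we do not restrict the map gluing $R_+$ to $R_-$.
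\end{remark}

A ball can be built from a thickened once-punctured torus by attaching a $2$-handle to each side, along curves which meet once. The cocores of these handles form a \emph{clasp}. A \emph{clasp-braid} in a product consists of a clasp in a cylinder $D^2\times I$ together with vertical arcs outside it. The next lemma therefore shows that the clasp-braid closures of~\cite{BD} are of type $(3)$ or $(4)$.

\begin{lemma}\label{lem:clasp}
Let $F$ be a Seifert surface for $K$. Suppose $\tau_F$ has arcs $\kappa_\pm$ with $\partial\kappa_\pm\subset R_\pm$ such that $Y_F-\nu(\kappa_+\cup\kappa_-)$, with no new sutures, is a product $\Sigma\times I$ in which the rest of $\tau_F$ is vertical. Then $L-K$ is a loop-braid closure or a zigzag-braid closure.
\end{lemma}

\begin{proof}
The surface $\Sigma=\Sigma\times\{0\}$ is a Seifert surface for $K$, and $Y_\Sigma$ is a neighborhood of $F\cup\kappa_+\cup\kappa_-$. So $(Y_\Sigma,\tau_\Sigma)$ is a pair $(W,\tau)$ as in Definition~\ref{def:handle}, with $Z=F\cap(L-K)$. We are done unless $Z_+\cap Z_-=\emptyset$.

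In that case $\tau$ has one arc with both ends on $R_+$ and one with both ends on $R_-$. Their complement in $W$ is a thickening of $F$ tubed along both handles, and the other arcs are vertical in it. Thus $\Sigma$ satisfies the hypothesis on $F$ and meets $L-K$ in two fewer points. The lemma follows by induction.
\end{proof}

\section{Admissible manifolds with Sutured Floer homology of small rank}\label{sec:low}

In this section we bound the rank of an admissible manifold from below and determine when the bound is attained. Call an admissible manifold \emph{composite} if some sequence of cuts produces at least two components which are not products.

\begin{lemma}\label{lem:guts}
Suppose $M$ is admissible, and neither a product nor composite. Then $M=G\cup(P\times I)$, glued along incompressible product annuli, where $G$ is connected, admissible and not a product, and:
\begin{enumerate}
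\item[(i)] if $\alpha\in H^1(\widehat G)$ is non-zero and vanishes on every $J_i$, then $\alpha$ has positive width in $G$;
\item[(ii)] if the outer boundary of $G$ is a torus, then either it has exactly two sutures or $G=V_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the exterior of the figure eight knot. It is irreducible, its boundary is incompressible, and every incompressible annulus in it is boundary parallel. For any admissible $N$, let $\overline N$ be obtained by gluing a copy of $E$ to each inner torus, matching the longitude with $\mu_i$. Then $\overline N$ is irreducible, $R_\pm(\overline N)$ is incompressible, and $H_2(\overline N)\cong H_2(\widehat N)=0$.

Isotope an incompressible surface $F\subset\overline N$ to meet the inner tori minimally. The intersection curves are essential, and no piece of $F$ in a copy of $E$ is a disk or an annulus. Hence $x(F)\geq x(F\cap N)$, strictly so if $F$ meets an inner torus. In particular, any family of incompressible product annuli can be isotoped into $N$. If $F$ is homologous to $R_+(\overline N)$ relative to the sutures, then $x(F\cap N)\geq x(R_+(\overline N))$ because $N$ is taut with toral inner sutures. So $\overline N$ is taut, and its horizontal surfaces can also be isotoped into $N$.

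By (F4) we can now cut $M$ along product annuli so that $\overline M$ becomes reduced. Exactly one resulting component $G$ is not a product. Then $\overline G$ is not a product either, since it equals $G$ or contains an incompressible torus. A horizontal surface of $\overline G$, isotoped into $G$, has a product on one side because $M$ is not composite. So $\overline G$ is horizontally prime, and by (F4) every non-zero class has positive width in $\overline G$.

Let $\alpha$ be as in (i), and let $S_\pm$ be the surfaces given by Lemma~\ref{lem:face} for $\pm\alpha$. They miss the inner tori and decompose $G$ into admissible manifolds. By the previous paragraphs they also decompose $\overline G$ into taut manifolds. By (F2), the width of the class dual to $S_+$ equals
\[-\tfrac12\big(c(S_+,t)+c(S_-,t)\big)\]
both in $G$ and in $\overline G$. This proves (i).

For (ii), suppose the outer torus has more than two sutures. A boundary parallel product annulus then cuts off a copy of $V_4$, leaving $G$ with two fewer sutures. As $M$ is not composite, what is left is a product, hence a solid torus with two longitudinal sutures. So $G=V_4$.
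\end{proof}

For admissible $M$ with $m$ inner tori, set
\[\Pi=\prod_{i=1}^m(1+\mu_i),\qquad \rho(M)=2^{-m}|p(M)|.\]
The support of $\Pi$ is the cube mentioned in the introduction. The normalized rank $\rho$ is multiplicative under disjoint union and is unchanged by cuts. Write $p\succeq q$ if $p-hq$ has non-negative coefficients for some $h\in H_1(M)$.

\begin{proposition}\label{prop:lower}
If $M$ is admissible then $p(M)\succeq\Pi$. If in addition $M$ is not a product then $\rho(M)\geq2$.
\end{proposition}

\begin{proof}
We induct on the rank. If $m=0$ both claims follow from (F1), so let $m\geq1$. If $M$ is composite, then by (F1) and Lemma~\ref{lem:cut} it can be cut into pieces of smaller rank, and both claims follow. Otherwise we may replace $M$ by the manifold $G$ of Lemma~\ref{lem:guts}. Let $g\geq1$ be the genus of its outer boundary. If $g=1$ there are two outer sutures, of class $\pm s$.

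For non-zero $\alpha\in H^1(\widehat G)$, Lemma~\ref{lem:face} gives an admissible manifold $G_S$ with
\begin{equation}\label{eq:face}
p(G)_\alpha=\epsilon\cdot p(G_S)\prod_{\alpha(J_i)\neq0}(1+\mu_i),
\end{equation}
where $\epsilon=1+s$ if $g=1$ and $\alpha(s)=0$, and $\epsilon=1$ otherwise. The rank of $G_S$ is less than that of $G$, because either some $\alpha(J_i)$ is non-zero or $w(\alpha)>0$ by Lemma~\ref{lem:guts}(i). By induction $p(G)_\alpha\succeq\epsilon\Pi$, which proves the first claim. Since a manifold with an inner torus is not a product, induction also gives
\begin{equation}\label{eq:miss}
|p(G)_\alpha|\geq2^{m+1}\quad\text{whenever }\alpha(J_i)=0\text{ for some }i.
\end{equation}

If $g\geq2$ then some non-zero $\alpha$ vanishes on $J_1$, and the second claim follows. If $g=1$, let $\alpha$ generate $H^1(\widehat G)$. When $w(\alpha)>0$, the faces $p(G)_{\pm\alpha}$ are disjoint and each contains a translate of $\Pi$. When $w(\alpha)=0$, (F5) gives $\alpha(s)=0$, so $\epsilon=1+s$. In both cases
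\begin{equation}\label{eq:twocubes}
p(G)\succeq(1+v)\Pi\quad\text{for some }v\in H_1(G)\text{ with }\alpha(v)=w(\alpha).
\end{equation}
Hence $\rho(G)\geq2$.
\end{proof}

In particular composite manifolds have $\rho\geq4$, so Lemma~\ref{lem:guts} applies whenever $\rho=2$.

\begin{proposition}\label{prop:equality}
Suppose $M$ is admissible with $m\geq1$ and $\rho(M)=2$. Then $m=1$, and the manifold $G$ of Lemma~\ref{lem:guts} is $C_0$ or $C_1$. Moreover $p(M)=(1+s)(1+\mu_1)$, where $s$ is the class of an essential curve on $T_1$.
\end{proposition}

\begin{proof}
We again induct on the rank, and keep the notation of the previous proof. The $J_i$ span $H_1(\widehat G;\Q)$. Otherwise some non-zero $\alpha$ vanishes on all of them. The faces $p(G)_{\pm\alpha}$ are then disjoint by Lemma~\ref{lem:guts}(i), and~\eqref{eq:miss} gives $\rho(G)\geq4$.

\medskip
\textbf{The outer boundary is a torus:} Suppose $g\geq2$, and relabel so that $J_1$ and $J_2$ are independent in $H_1(\widehat G)$. Choose a non-zero $\alpha\in H^1(\widehat G)$ with $\alpha(J_1)=0$. By~\eqref{eq:miss}, $p(G)=p(G)_\alpha$, so $\rho(G_S)=2$. By induction $T_1$ is the only inner torus of $G_S$, and~\eqref{eq:face} becomes $p(G)=(1+s_1)\Pi$ for an essential curve $s_1\subset T_1$.

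In the same way $p(G)=(1+s_2)\Pi$ for an essential curve $s_2\subset T_2$. As $\Z[H_1(G)]$ is a domain, $s_1=\pm s_2$ in $H_1(G)$. But the independence of $J_1$ and $J_2$ makes $H_1(T_1)\oplus H_1(T_2)\to H_1(G)$ injective, a contradiction.

So the outer boundary is a torus $T_0$. Let $\alpha$ generate $H^1(\widehat G)$. Comparing ranks in~\eqref{eq:twocubes} shows that $p(G)=(1+v)\Pi$.

\medskip
\textbf{$G$ is a thickened torus:} We find a class $\beta$ with $x(\beta)=0$ and a dual surface $S$ for which $G_S$ is a product.

If $\alpha(v)=0$, take $\beta=\alpha$. Then $w(\alpha)=0$, so $x(\alpha)=\alpha(s)=0$ by (F5). Equation~\eqref{eq:face} gives $\rho(G_S)=1$, so $G_S$ is a product by Proposition~\ref{prop:lower}.

Suppose $\alpha(v)\neq0$. Then no $\mu_i$ is a rational multiple of $v$. Also $H_1(T_0)$ injects into $H_1(G)$, because the slope which dies in $H_1(\widehat G)$ has class $\pm\sum\alpha(J_i)\mu_i\neq0$. Hence there is a class $\beta\in H^1(G)$ which vanishes on $v$, but not on $H_1(T_0)$ or on any $\mu_i$. From $p(G)=(1+v)\Pi$ we read off
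\[|p(G)_\beta|=2,\qquad w(\beta)=\sum|\beta(\mu_i)|.\]
Now (F5) forces $x(\beta)=\beta(s)=0$. So $\beta$ is dual to a union $S$ of incompressible annuli which meets every boundary torus, in coherently oriented curves. The manifold $G_S$ is irreducible and $R_\pm(G_S)$ consists of incompressible annuli, so it is taut with toroidal boundary. In Lemma~\ref{lem:face}(a) the torus $T_0$ contributes a factor $1+s$. Thus $G_S$ has rank one and is a product.

In both cases $G$ is an annulus bundle over the circle. Its boundary is disconnected, so $G\cong T^2\times I$. Hence $m=1$ and $G=C_d$ for some $d$.

\medskip
\textbf{The slopes meet at most once:} The Thurston norm of $G$ vanishes, so (F5) gives $|\beta(v)|=|\beta(s)|$ for all $\beta\in H^1(G)$. Thus $v=\pm s$ and $p(G)=(1+s)(1+\mu_1)$, and $s$ is isotopic to a curve on $T_1$.

Suppose $d\neq0$. Filling both tori along their sutures presents $G$ as a link exterior in a lens space with first homology $H_1(G)/\langle s,\mu_1\rangle\cong\Z/d$. The link filtration~\cite{OSlink} gives a spectral sequence from $\SFH(G)$ to $\widehat{\HF}\otimes\F^2$ of the lens space. It splits over the $d$ $\text{spin}^c$ structures, and its limit is non-zero in each. But the support of $(1+s)(1+\mu_1)$ maps to a single element of $\Z/d$. So $d=1$.
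\end{proof}

\section{Seifert surfaces with Sutured Floer homology of next to minimal rank}\label{sec:main}

In this section we prove the classification and then compare it with the statement in~\cite{BD}.

\begin{theorem}\label{thm:main}
Let $K$ be a component of a non-split $n$-component link $L$ in $S^3$. Then $r(L,K)\leq 2^n$ if and only if $L$ is of one of the types $(1)$--$(5)$ listed in the introduction. The rank is $2^{n-1}$ for type $(1)$ and $2^n$ for the other types.
\end{theorem}

\begin{proof}
Let $X$ be the exterior of $L$ with two meridional sutures on each boundary torus, so that $\SFH(X)\cong\widehat{\HFL}(L)$~\cite[Proposition 9.2]{Ju06}. Since $L$ is non-split, $X$ is admissible with $\widehat X$ the exterior of $K$. By the symmetry of link Floer homology, $r(L,K)=|p(X)_\alpha|$ for either generator $\alpha$ of $H^1(\widehat X)$.

Let $\Sigma$ be a Seifert surface for which $M_\Sigma$ is defined and taut, with $m$ inner tori. Then $M_\Sigma=X_S$ for $S=\Sigma\cap X$. The surface $S$ meets $\partial\nu(K)$ in a longitude and $n-1-m$ other boundary tori in meridians. By Lemma~\ref{lem:face}(a),
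\begin{equation}\label{eq:r}
r(L,K)=2^{n-1-m}|p(M_\Sigma)|=2^{n-1}\rho(M_\Sigma).
\end{equation}

\medskip
\textbf{The five types have the stated rank:} For type $(1)$, $M_\Sigma$ is a product. For type $(2)$, it can be cut into the same pieces as $Y_\Sigma$, up to products, and $Y_\Sigma$ has rank $r(K,K)=2$ by~\cite[Theorem 1.5]{Ju08}. For types $(3)$ and $(4)$, Remark~\ref{rem:models} shows that $M_\Sigma$ is a product glued to $C_0$ or to $V_4$ respectively. For type $(5)$ it is a product glued to $C_1$, and the gluing annuli are incompressible because $L$ is non-split. So $M_\Sigma$ is always taut. By Lemma~\ref{lem:cut}, (F1) and Example~\ref{ex:H}, $\rho(M_\Sigma)$ is $1$ for type $(1)$ and $2$ otherwise.

\medskip
Conversely, suppose $r(L,K)\leq2^n$. The surface given by Lemma~\ref{lem:face}(b) for $\alpha$ meets $\partial\nu(K)$ in one longitude, so it is connected. Capping it with meridian disks gives a Seifert surface $\Sigma$ with $M_\Sigma$ admissible. If $M_\Sigma$ is a product, then $Y_\Sigma$ is a product in which $\tau_\Sigma$ is vertical, and $L$ is of type $(1)$.

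Otherwise $\rho(M_\Sigma)=2$ by~\eqref{eq:r} and Proposition~\ref{prop:lower}. Write $M_\Sigma=G\cup(P\times I)$ as in Lemma~\ref{lem:guts}. After adding collars, we may assume that every outer suture of $G$ is glued to $P\times I$. The remaining boundary circles of $P$ are $K$ and the meridians of the arcs of $\tau_\Sigma$. Let $\widehat P$ be $P$ with these meridians capped off. Then
\[Y_\Sigma=\widehat G\cup(\widehat P\times I),\]
and the arcs of $\tau_\Sigma$ are vertical in $\widehat P\times I$. There are three cases.

\medskip
\textbf{$\tau_\Sigma$ has a closed component:} By Proposition~\ref{prop:equality} there is only one, $J_1$. It is the core of the solid torus $\widehat G$, and $G$ is $C_1$ or $C_0$. If $G=C_1$ then $\widehat G$ is a thickened annulus. So $Y_\Sigma$ is a product in which $J_1$ is a level curve, and $L$ is of type $(5)$.

If $G=C_0$ then the sutures of $\widehat G$ are meridians. The connected surface $R_+(Y_\Sigma)$ is $\widehat P$ with an annulus attached, so $\widehat P$ has at most two components. If it had two, the one not containing $K$ could be capped with a meridian disk of $\widehat G$. This would give a closed surface in $S^3$ meeting $J_1$ once. So $\widehat P$ is connected, and $L$ is of type $(3)$ by Remark~\ref{rem:models}.

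\medskip
\textbf{$\tau_\Sigma$ has no closed component and $\widehat P$ has no disk component:} The gluing annuli are then incompressible in $Y_\Sigma$. So $\tau_\Sigma$ is a braid and $Y_\Sigma$ is taut, whence $\Sigma$ has minimal genus. By Lemma~\ref{lem:cut}, $Y_\Sigma$ has rank two. Thus $K$ is nearly fibered and $L$ is of type $(2)$.

\medskip
\textbf{$\tau_\Sigma$ has no closed component and $\widehat P$ has a disk component $D$:} Since $G$ has rank two, Lemma~\ref{lem:guts}(i) gives $b_1(G)\leq1$. As $G$ is not a ball, its boundary is a torus. Hence $B=G\cup(D\times I)$ has spherical boundary, and is a ball. If $G$ had two sutures it would be the exterior of a knot in $S^3$ with meridional sutures, and its rank would be odd. So $G=V_4$ by Lemma~\ref{lem:guts}(ii). The cylinder $D\times I$ contains at least one arc of $\tau_\Sigma$, because $\partial D\times I$ is incompressible in $M_\Sigma$. By Remark~\ref{rem:models}, $L$ is of type $(4)$ provided that $Q=\widehat P-D$ is connected.

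Let $s_1,s_2,s_3$ be the sutures of $B$, in order. One of $R_\pm(Y_\Sigma)$ is obtained from $Q$ by capping $s_1$ and joining $s_2$ to $s_3$ by an annulus. The other is obtained by capping $s_3$ and joining $s_1$ to $s_2$. Both are connected. So if $Q$ is disconnected it has two components, $Q'\supset s_2$ and $Q''\supset s_1\cup s_3$, and one of them does not contain $K$.

If that component is $Q'$, cap it with a disk in $B$. The resulting closed surface is met once by a loop through $Q''$ and $B$. If it is $Q''$, join $s_1$ to $s_3$ by a boundary parallel annulus in $B$. The resulting closed surface is non-orientable, because $s_1$ and $s_3$ are coherently oriented. Neither surface can lie in $S^3$, so $Q$ is connected.
\end{proof}

We now show that the enlargement of the list in~\cite{BD} is necessary.

\begin{proposition}\label{prop:counter}
The knot $K=7_2$, which is neither fibered nor nearly fibered, is a component of a non-split two component link $L$ with $r(L,K)=4$.
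\end{proposition}

\begin{proof}
The knot $K$ has genus one and Alexander polynomial $3t-5+3t^{-1}$, so $r(K,K)\geq3$. Goda~\cite{Go} showed that every non-fibered prime knot with at most ten crossings has a Seifert surface $F$ of handle number one. This means that $Y_F$ is obtained from a product $\Sigma\times I$ by attaching one $2$-handle to each side.

Let $\kappa_\pm$ be the cocores of these handles, so that $\partial\kappa_\pm\subset R_\pm$. After an isotopy of $Y_F$, both arcs end at the same two points of $F$. Their union is then a knot $K'$, and we set $L=K\cup K'$. The Seifert surface $\Sigma\times\{0\}$ misses $K'$, and $Y_\Sigma$ is a neighborhood of $F\cup K'$. Thus $(Y_\Sigma,K')$ is a loop-braid, and $M_\Sigma$ is $C_0$ glued to the product whose base is $F$ minus two disks.

It follows that $M_\Sigma$ is taut, and it has rank four by Example~\ref{ex:H} and Lemma~\ref{lem:cut}. The exterior of $L$ is obtained from the irreducible manifold $M_\Sigma$ by identifying two incompressible surfaces, so $L$ is non-split. Finally $r(L,K)=4$ by~\eqref{eq:r}.
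\end{proof}

\begin{remark}
The construction applies to every knot with a Seifert surface of handle number one. It also shows where the argument in~\cite{BD} fails. According to~\cite[Lemma 5.22]{BD}, a tangle with the same sutured exterior as a clasp-braid is a clasp-braid in a product. In the conventions of that paper the arc $\kappa_+$ carries no suture, so the sutured exterior does not record its meridian. The tangle $\kappa_+\cup\kappa_-$ above has the same sutured exterior as a clasp in $F\times I$, although $Y_F$ is not a product.
\end{remark}

No new links appear in the case needed for the link Floer homology and Khovanov homology detection results of~\cite[Sections 6 and 7]{BD}.

\begin{corollary}\label{cor:whitehead}
Let $L=K\cup K'$ be a non-split two component link with linking number zero. Suppose that its maximal non-trivial $A_K$ grading is $1$ and that $r(L,K)\leq4$. Then either $K$ is a genus one fibered knot and $K'$ lies in a page, or $K$ is the unknot and $K'$ is the closure of a two-stranded clasp-braid.
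\end{corollary}

\begin{proof}
The norm minimizing surface $\Sigma$ in the proof of Theorem~\ref{thm:main} misses $K'$, so it exhibits $L$ as a link of type $(5)$ or $(3)$. By (F5), $2=w(\alpha)=x(\Sigma)+1$, so $\Sigma$ has genus one. Type $(5)$ gives the first alternative.

For type $(3)$, the surface $F$ of Definition~\ref{def:handle} is a disk, so $K$ is the unknot. The ball $Y_F$ is $\Sigma\times I$ with two $2$-handles attached, whose cocores form $\tau_F$. Since $H_1(Y_F)=0$, the attaching curves have algebraic intersection number $\pm1$. In a once-punctured torus such curves can be isotoped to meet once, so $\tau_F$ is a clasp.
\end{proof}

\end{document}
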